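\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\opt}{\mathrm{OPT}_{\Delta}}
\newcommand{\optcc}{\mathrm{OPT}_{\mathrm{CC}}}
\newcommand{\lptriangle}{\mathrm{LP}_{\Delta}}
\newcommand{\ptitle}[1]{\medskip\noindent{\bf #1.}}

\title{A Greedy 2-Approximation for Bad Triangle Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bad Triangle Transversal (BTT) problem we are given a signed graph, and
we seek a minimum set of edges meeting every triangle that has exactly one
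negative edge. Adriaens and Tatti obtained a $(2+\epsilon)$-approximation in
$\tO(\epsilon^{-7}m^{3/2})$ time for complete graphs with $m$ positive edges,
by rounding the output of a specialized linear programming solver. We prove
this theorem without linear programming. Running the greedy 3-approximation
once for each cell of a small grid gives a deterministic 2-approximation in
$\tO(m^{3/2})$ time, and the ratio follows from a single recurrence. We also
give short proofs of their two other results for complete graphs: hardness of
approximation, with a better constant, and the factor $3/2$ between the BTT and
Correlation Clustering optima.
\end{abstract}

\section{Introduction}
In a signed graph, each edge is marked as positive or negative, recording for
instance whether two objects are similar. A triangle with two positive edges
and one negative edge is called \emph{bad}. However one clusters its three
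nodes, some positive edge is cut or some negative edge lies inside a cluster.
Correlation Clustering (CC) \cite{BBC} minimizes the number of such
\emph{mistakes}, and bad triangles are the usual source of lower bounds for it.

A \emph{cover} is a set of edges containing at least one edge of each bad
triangle. The Bad Triangle Transversal problem (BTT) is to find a cover of
minimum size, and we denote this size by $\opt$. The main contribution of
Adriaens and Tatti \cite{AT} is a fast approximation for BTT with ratio
essentially two. This paper gives an elementary and self-contained proof of
that result, in a stronger form.

\subsection{Results for general graphs}
We begin with the two existing approaches.

The first is \emph{greedy}: while some bad triangle is uncovered, add its three
edges to the cover. The selected triangles are edge-disjoint, so this is a
3-approximation.

The second is to round the linear relaxation $\lptriangle$ of the covering
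problem. Adriaens and Tatti \cite{AT} observed that the iterative method of
Krivelevich \cite{Kri} gives ratio two. They also gave two one-step roundings
with this ratio, based on complementary slackness and on the random thresholds
of Lov\'asz \cite{Lov}, respectively. They showed that a smaller constant ratio
would carry over to Vertex Cover, contradicting the Unique Games
Conjecture~\cite{KR}.

We show that greedy alone is enough.

\begin{theorem}\label{thm:general}
For signed graphs with $m$ positive edges, a deterministic algorithm finds a
cover of size at most $2\opt$ using $\bigO(\log^2 m)$ runs of greedy.
\end{theorem}

\subsection{Results for complete graphs}
A complete signed graph is given by the list of its $m$ positive edges. For
such graphs, \cite[Theorem~1.1]{AT} provides an expected ratio of $2+\epsilon$
in $\tO(\epsilon^{-7}m^{3/2})$ time, and a derandomization that costs another
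$\tO(n^2)$ steps on $n$ nodes. Our main theorem implies both statements.

\begin{theorem}\label{thm:main}
For complete graphs with $m$ positive edges, there is a deterministic
2-approximation for BTT that runs in
$\bigO(m^{3/2}\log^{7/2}m)=\tO(m^{3/2})$ time.
\end{theorem}

The rounding step in \cite{AT} is short. Most of the work behind their theorem
lies in the solver of Cao, Huang and Su \cite{CHS}, which approximates
$\lptriangle$ in the stated time. That solver maintains exponential edge
lengths, repeatedly packs approximately shortest triangles, and post-processes
its solution to make the support small. Our proof needs no solver, fractional
cover, rounding or derandomization, and it invokes no outside result. It
consists of a count, an induction and a bound on the cost of one greedy run
(Lemmas~\ref{lem:count}--\ref{lem:time}).

The next two results are independent of Theorem~\ref{thm:main}. The first
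strengthens \cite[Theorem~1.2]{AT}, where the factor is $\frac{2137}{2136}$.
In place of their hexagram and clause gadgets, we use a line graph with pendant
edges.

\begin{theorem}\label{thm:hard}
For complete graphs, approximating BTT within a factor of $\frac{1401}{1400}$
is NP-hard.
\end{theorem}

\subsubsection{Connections to CC}
Let $\optcc$ be the least number of mistakes of a clustering. The mistakes of
any clustering form a cover, so $\opt\le\optcc$. For complete graphs, Veldt
\cite{Veldt} proved $\optcc\le2\opt$, and Adriaens and Tatti lowered the factor
to $\frac32$. Cao and Xu \cite{CX} have since given an example with ratio
$\frac{10}{9}$.

\begin{theorem}[{\cite[Theorem~1.4]{AT}}]\label{thm:cc}
Every complete signed graph satisfies $\optcc\le\frac32\opt$.
\end{theorem}

Here our contribution is smaller. We keep the inclusion probabilities of
\cite{AT}, and replace their table of 31 cases by a short argument.

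\section{Other Related Work}
BTT is a vertex cover problem in a hypergraph whose edges have two vertices in
one class and one vertex in another. Aharoni, Holzman and Krivelevich
\cite{AHK}, extending \cite{Lov}, bounded the integrality gap for partitioned
hypergraphs. Their theorem already implies that the gap of $\lptriangle$ is at
most two.

The algorithm closest to ours is that of Cao, Huang and Su \cite{CHS}, who also
call a maximal packing routine repeatedly, inside a multiplicative weights
scheme in the style of \cite{GK}. The idea of bounding the cost of a packing by
triangle counting \cite{CN} is theirs as well, and Lemma~\ref{lem:time} is a
sequential version of it. Repeated greedy passes with growing capacities also
appear in Kapralov's streaming algorithm for bipartite matching \cite{Kap}. We
are not aware of an earlier use of the grid in Algorithm~\ref{algo:grid} or of
its analysis.

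On complete graphs BTT coincides with the MinSTC+ labeling problem of Sintos
and Tsaparas \cite{ST}, see \cite{Veldt}, so Theorems~\ref{thm:main}
and~\ref{thm:hard} apply to that problem. The related problems MinSTC and
Cluster Deletion, in which only positive edges may be selected, are now known
to be hard to approximate below two under the Unique Games Conjecture
\cite{Adr,AKV,CX}.

\section{Approximation Algorithms}
This section proves Theorems~\ref{thm:general} and~\ref{thm:main}. The proofs
of all lemmas in the paper are in the Appendix.

\subsection{Preliminaries}
Let $G=(V,E^+,E^-)$ be a signed graph and let $m=|E^+|$. We assume $m\ge2$,
since otherwise there is no bad triangle. Nodes without a positive edge lie in
no bad triangle and are ignored.

\subsection{A BTT algorithm based on greedy}
Algorithm~\ref{algo:grid} works on a $k\times k$ grid. Row $i$ owns a set $P_i$
of positive edges, and column $j$ owns a set $N_j$ of negative edges. In cell
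$(i,j)$, greedy extends $P_i\cup N_j$ to a cover. The two sets then part ways:
$P_i$ is passed along its row, and $N_j$ along its column.

\begin{algorithm}[ht]
\caption{A greedy 2-approximation for BTT.}
\label{algo:grid}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} Signed graph $G$ with $m$ positive edges.
\STATE $k\leftarrow\lceil10\ln(2m)\rceil$, and
       $P_1,\dots,P_k,N_1,\dots,N_k\leftarrow\emptyset$.
\FOR{$i=1,\dots,k$}
  \FOR{$j=1,\dots,k$}
    \WHILE{some bad triangle has no edge in $P_i\cup N_j$}
      \STATE Pick one. Add its positive edges to $P_i$ and its negative edge
             to $N_j$.
    \ENDWHILE
    \STATE $C_{ij}\leftarrow P_i\cup N_j$.
  \ENDFOR
\ENDFOR
\STATE {\bfseries Return:} A smallest $C_{ij}$.
\end{algorithmic}
\end{algorithm}

Every $C_{ij}$ is a cover, by the stopping condition of the while loop. The
first one, $C_{11}$, is the ordinary greedy cover. For example, if $G$ is a
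single bad triangle, then $C_{11}$ has three edges, while $C_{21}$ is the
negative edge alone.

For $0\le i,j\le k$, let $S(i,j)$ be the number of picks made in the cells
$(i',j')$ with $i'\le i$ and $j'\le j$. A triangle picked in several cells is
counted each time, and $S(i,0)=S(0,j)=0$. The cover sizes and the optimum are
both related to $S$.

\begin{lemma}\label{lem:count}
We have $S(k,k)\le k\cdot\opt$, and for $1\le i,j\le k$,
\[
|C_{ij}|=3S(i,j)-2S(i-1,j)-S(i,j-1).
\]
\end{lemma}

If all the covers are large, this recurrence forces $S$ to be large.

\begin{lemma}\label{lem:rec}
Let $c=\min_{i,j}|C_{ij}|$. For $0\le i,j\le k$,
\[
S(i,j)\ge\frac c2\Big(i-\big(\tfrac32\big)^i\big(\tfrac35\big)^j\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The algorithm runs greedy $k^2$ times and returns a cover of size $c$. By the
two lemmas,
\begin{equation}\label{eq:ratio}
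k\cdot\opt\ \ge\ S(k,k)\ \ge\ \frac c2\,(k-0.9^k).
\end{equation}
Now $c\le|C_{11}|\le 3m/2$ and $0.9^k\le e^{-k/10}\le1/(2m)$. Hence
$c-2\opt\le c\cdot0.9^k/k<1$. The left side is an integer, so $c\le2\opt$.
\end{proof}

In any graph, a cell can be processed by one pass over the bad triangles. In a
complete graph there may be $\Theta(m^2)$ of them, but we need not inspect them
all.

\begin{lemma}\label{lem:time}
For complete graphs, each cell can be processed deterministically in
$\bigO(m^{3/2}\sqrt k\,\log m)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ratio is given by Theorem~\ref{thm:general}. There are $k^2$ cells and
$k=\bigO(\log m)$, so Lemma~\ref{lem:time} gives the running time.
\end{proof}

\begin{remark}
Eq.~\eqref{eq:ratio} holds for every $k\ge1$. Thus a grid of side
$\bigO(\log(1/\epsilon))$ gives ratio $2+\epsilon$, whatever the size of the
graph.
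\end{remark}

\section{Hardness of Approximation}
We write $\tau(H)$ and $\alpha(H)$ for the vertex cover number and the
independence number of a graph $H$. We start from the following result of
Chleb\'ik and Chleb\'ikov\'a; see \cite[Theorem~2]{LSW} for the constants.

\begin{theorem}[{\cite[Theorem~17]{CC06}}]\label{thm:vc}
There are constants $a\ge\frac12$ and $b\ge1.019a$ such that, given a 4-regular
graph $H_0$ on $n_0$ vertices, it is NP-hard to distinguish
$\tau(H_0)\le an_0$ from $\tau(H_0)\ge bn_0$.
\end{theorem}

\subsection{Reduction}
We use two familiar devices. Short cycles are removed by subdividing edges
\cite{Pol,LSW}, and independent sets are encoded as disjoint cliques of a line
graph (see, e.g., \cite{BMMO}).

Let $H$ be a graph with $n$ vertices, maximum degree at most four and no cycle
of length at most four. For each vertex $v$, let $K_v$ consist of the edges at
$v$ together with $4-\deg(v)$ new elements. Thus $|K_v|=4$, and distinct sets
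$K_u,K_v$ share one element if $uv$ is an edge and none otherwise.

The nodes of the complete signed graph $G$ are the elements of
$W=\bigcup_vK_v$, together with a \emph{leaf} $x'$ for each $x\in W$. The
positive edges are the pairs inside each $K_v$ and the pairs $xx'$. There are
$6n+|W|$ of them. All other pairs are negative.

\subsection{Analyzing the gap}
The leaves make it unprofitable to keep only part of a clique $K_v$. This gives
an exact formula.

\begin{lemma}\label{lem:red}
$\opt(G)=6n-2\alpha(H)=4n+2\tau(H)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Obtain $H$ from $H_0$ by replacing each of the $2n_0$ edges by a path with two
inner vertices. Then $H$ has $n=5n_0$ vertices and no cycle of length at most
four. A vertex cover needs one inner vertex of each path, and one suffices
exactly when an endpoint is in the cover. A second inner vertex can always be
traded for an endpoint. Hence $\tau(H)=\tau(H_0)+2n_0$, and
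Lemma~\ref{lem:red} gives $\opt(G)=24n_0+2\tau(H_0)$. The two cases of
Theorem~\ref{thm:vc} are therefore separated by a factor of
\[
\frac{24+2b}{24+2a}\ \ge\ 1+\frac{0.019a}{12+a}\ \ge\ 1+\frac{0.019}{25}
\ >\ \frac{1401}{1400}.\qedhere
\]
\end{proof}

\section{From Covers to Clusters}
Let $F$ be a cover of a complete signed graph $G$, and let $G'$ be $G$ with the
signs of the edges in $F$ reversed. Choose a pivot $u$ uniformly at random.
With probability $\frac14$, let $K$ consist of $u$ and its positive neighbors
in $G$. Otherwise, let $K$ consist of $u$ and its positive neighbors in $G'$.
These are the pivot steps of \cite{ACN} and \cite{Veldt}, mixed so as to give
the inclusion probabilities of \cite{AT}.

An edge \emph{touches} $K$ if it has an endpoint in $K$. It is a \emph{mistake
of $K$} if, in $G$, it is positive with exactly one endpoint in $K$, or
negative with both endpoints in $K$.

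\begin{lemma}\label{lem:pivot}
The expected number of mistakes of $K$ is at most $\frac32$ times the expected
number of edges of $F$ that touch $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By Lemma~\ref{lem:pivot}, one of the at most $2|V|$ possible sets $K$ has at
most $\frac32$ mistakes per edge of $F$ touching it. Make this set a cluster
and delete it. The edges of $F$ that do not touch $K$ cover the remaining
graph. By induction on $|V|$, we obtain a clustering with at most $\frac32|F|$
mistakes. Now take $F$ to be optimal.
\end{proof}

\section{Conclusions}
Greedy reaches ratio two for BTT when its positive and negative edges are
carried forward separately, along the rows and columns of a grid. This gives
the main theorem of \cite{AT} with no linear program, no randomness and no loss
of $\epsilon$. It would be interesting to know whether a constant number of
greedy runs can achieve ratio exactly two.

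\appendix
\section{Proofs}

\ptitle{Proof of Lemma~\ref{lem:count}}
\begin{proof}
A positive edge belongs to at most one pick per row, because that pick puts it
in $P_i$. Likewise, a negative edge belongs to at most one pick per column. So
every edge belongs to at most $k$ picks. Each pick contains an edge of an
optimal cover, whence $S(k,k)\le k\cdot\opt$.

When cell $(i,j)$ is finished, $P_i$ has two edges for each pick in the cells
$(i,1),\dots,(i,j)$, and $N_j$ has one edge for each pick in the cells
$(1,j),\dots,(i,j)$. Therefore
\[
|C_{ij}|=2\big(S(i,j)-S(i-1,j)\big)+\big(S(i,j)-S(i,j-1)\big).\qedhere
\]
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:rec}}
\begin{proof}
Let $f(i,j)=(\frac32)^i(\frac35)^j$. Since $2\cdot\frac23+\frac53=3$, we have
$2f(i-1,j)+f(i,j-1)=3f(i,j)$. We use induction on $i+j$. If $i=0$ or $j=0$,
then $i\le f(i,j)$, because $i\le(\frac32)^i$ for all integers $i\ge0$. The
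claim then follows from $S(i,j)=0$. Otherwise, Lemma~\ref{lem:count} and the
induction hypothesis give
\begin{align*}
3S(i,j)&\ge c+2S(i-1,j)+S(i,j-1)\\
&\ge c+\frac c2\big(2(i-1)+i-3f(i,j)\big)
=\frac{3c}2\big(i-f(i,j)\big).\qedhere
\end{align*}
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:time}}
\begin{proof}
Keep $E^+$, $P_i$ and $N_j$ in balanced search trees. Each cell makes at most
$m/2$ picks, so $|E^+\cup N_j|\le h:=m+km/2$ at all times. Each tree operation
thus takes $\bigO(\log m)$ time.

Process the nodes $u$ one at a time. List the nodes $v$ with
$uv\in E^+\setminus P_i$. While the list is nonempty, remove its first node $v$
and scan the rest, testing each $w$ for $vw\notin E^+\cup N_j$. At the first
success, pick the bad triangle $uvw$, remove $w$ from the list and end the
scan.

Each pick is uncovered when it is made. Conversely, consider a bad triangle
$uvw$ whose positive edges $uv$ and $uw$ are both outside $P_i$ at the end.
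Both $v$ and $w$ were listed for $u$, and neither was removed through a pick.
So the pair $vw$ was tested and failed, which means that $vw\in N_j$. Hence no
uncovered bad triangle remains.

Let $d_u$ be the positive degree of $u$. While processing $u$, each pair is
tested at most once, and each failed pair lies in $E^+\cup N_j$. So at most
$\min(d_u^2,h)\le d_u\sqrt h$ tests fail, and at most $d_u/2$ succeed. Since
$\sum_ud_u=2m$, the cell takes $\bigO(m\sqrt h)=\bigO(m^{3/2}\sqrt k)$ tree
operations. This also pays for copying $C_{ij}$, which has at most
$h=\bigO(m\sqrt h)$ edges.
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:red}}
\begin{proof}
For the upper bound, take a maximum independent set $I$ of $H$. The sets $K_v$
with $v\in I$ are disjoint. Use them as clusters, pair every other $x\in W$
with its leaf, and make the remaining leaves singletons. No cluster contains a
negative edge, and $6|I|+(|W|-4|I|)$ positive edges are uncut. The mistakes
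form a cover of size $6n-2\alpha(H)$.

For the lower bound, note first that a positive cycle of length at most four
lies inside a single $K_v$. Indeed, the cycle contains no leaf, so each of its
edges lies in a unique $K_v$. The nodes at which this $v$ changes are distinct
edges of $H$, and they form a closed trail of length at most four. As $H$ has
no cycle that short, there are no changes.

In particular, a negative edge lies in at most one bad triangle, since two
would form a positive 4-cycle through its endpoints. It can be replaced in a
cover by a positive edge of that triangle. So there is an optimal cover
$F\subseteq E^+$. Call the edges of $E^+\setminus F$ \emph{kept}.

Two kept edges with a common node span a positive triangle, and so lie in the
same $K_v$. Hence, if $x\in W$ has any kept edges, then either its only kept
edge is $xx'$, or all its kept edges lie in one $K_v$. In the latter case,
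assign $x$ to $v$. Let $s_v\le4$ be the number of nodes assigned to $v$. At
most $|W|-\sum_vs_v$ leaf edges are kept. At most $\binom{s_v}2$ edges of $K_v$
are kept, which is at most $s_v$ if $s_v\le3$, and equals $s_v+2$ if $s_v=4$.
The vertices with $s_v=4$ are independent in $H$, because an edge $uv$ of $H$
is assigned to at most one of $u$ and $v$. So at most $|W|+2\alpha(H)$ edges
are kept, and $|F|\ge6n-2\alpha(H)$.
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:pivot}}
\begin{proof}
Let $p_{uv}=p_{vu}$ be the probability that $v\in K$ when $u$ is the pivot.
Outside $F$, it is $1$ for positive and $0$ for negative edges. In $F$, it is
$\frac14$ for positive and $\frac34$ for negative edges.

Define the \emph{excess} of an edge $e$ as
\[
\mathbf 1[e\text{ is a mistake of }K]
-\tfrac32\cdot\mathbf 1[e\in F\text{ and }e\text{ touches }K].
\]
We must show that the total excess has expectation at most zero. An edge of $F$
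has excess at most $-\frac12$ if it touches $K$, and zero otherwise. An edge
outside $F$ that contains the pivot is never a mistake. Edges at the pivot can
therefore be ignored. Write $g(vw\mid u)$ for the expected excess of $vw$ given
the pivot $u$. As the pivot is uniform, it suffices to show for all distinct
$u,v,w$ that
\[
g(vw\mid u)+g(uw\mid v)+g(uv\mid w)\le0 .
\]
If all three edges are in $F$, no term is positive. If none is in $F$, the
triangle is not bad, and all terms vanish. Two cases remain.

\emph{Only $uv$ and $uw$ are in $F$.} Let $q=1$ if $vw$ is positive, and
$q=\min(p_{uv},p_{uw})$ if it is negative. Then $g(vw\mid u)\le q$. With pivot
$v$, the edge $uw$ touches $K$ with probability at least $q$: in the positive
case $w\in K$, and in the negative case $u\in K$ with probability $p_{uv}$. So
$g(uw\mid v)\le-q/2$, and symmetrically $g(uv\mid w)\le-q/2$.

\emph{Only $vw$ is in $F$.} Put $p=p_{vw}$, and let $\sigma$ be $1$ if $vw$ is
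positive and $0$ otherwise. Note that $2p+\sigma=\frac32$. If $uv$ and $uw$ are
both negative, all terms vanish. If exactly one is positive, the sum is
$(\sigma-\frac32)+p+p=0$. If both are positive, the sum is
$(1-\sigma-\frac32)+(1-p)+(1-p)=0$.
\end{proof}

\end{document}
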